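\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Oh}{\mathcal O}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\lcp}{\operatorname{lcp}}

\title{Solving one variable word equations in the free group\\ in near-quadratic time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study equations with a single unknown over a free group. For an equation of length $n$ with $m$ occurrences of the unknown, Ferens and Je\.z computed all solutions in time $\Oh(n^2m)$ and showed that they form $\Oh(n^2)$ sets of the form $\{\alpha w^k\beta : k\in\Z\}$. We lower the running time to $\Oh(nm\log n)$ and show that the solution set consists of $\Oh(n)$ such sets and $\Oh(n\log n)$ single words. We also construct equations that need $\Omega(n^{2/3})$ sets. The analysis treats a solution as a closed polygon in the Cayley tree and describes how two sides of this polygon that are a few steps apart can meet.
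\end{abstract}

\section{Introduction}

\paragraph{Word equations in the free group.}
To solve an equation over a free group is to describe all substitutions of group elements for its variables that make it true. Makanin~\cite{Mak} showed that the existence of a solution is decidable, and Razborov~\cite{Raz} described the set of all solutions. A later description, computable in polynomial space, is due to Diekert, Je\.z and Plandowski~\cite{DJP}.

The study of equations with one variable goes back to Lyndon~\cite{Lyn}. Their solution sets are finite unions of sets $\{\alpha w^k\beta:k\in\Z\}$. This was stated by Appel~\cite{App} and by Lorents, and a complete proof was given by Chiswell and Remeslennikov~\cite{CR}. Bormotov, Gilman and Myasnikov~\cite{BGM} computed such a description in polynomial time. To our knowledge the best bounds so far are those of Ferens and Je\.z~\cite{FJ}: time $\Oh(n^2m)$ and $\Oh(n^2)$ sets, where $n$ is the length of the equation and $m$ the number of occurrences of the variable. They identify the obstacle to further progress: the known supersets of the solution set contain quadratically many words to be tested.

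\paragraph{Our results and proof outline.}
We remove this obstacle and save a factor $n/\log n$ in both bounds. Throughout, we exclude the trivial equations in which the variable cancels out.

\begin{theorem}\label{thm:main}
All solutions of a one-variable equation in a free group, of length $n$ and with $m$ occurrences of the variable, can be computed deterministically in time $\Oh(nm\log n)$. The solution set is a union of $\Oh(n)$ sets of the form $\{\alpha w^k\beta:k\in\Z\}$ and $\Oh(n\log n)$ single words.
\end{theorem}

The model is that of~\cite{FJ}: a RAM with $\Oh(\log n)$-bit words. Each output word is given by a constant number of references to the input. The number of sets cannot be reduced to a polylogarithmic one.

\begin{theorem}\label{thm:lower}
For every $\ell$ that is a power of two there is an equation over the free group of rank three, with $n=\Oh(\ell^3)$ and $m\le4\ell^2$, whose solution set is not a union of fewer than $\ell^2$ sets $\{\alpha w^k\beta:k\in\Z\}$, even when $w$ may be empty.
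\end{theorem}

A solution $x$ turns the equation into a closed polygon in the Cayley tree, so two sides a few steps apart must meet. Earlier work~\cite{Lyn,App,BGM,FJ} uses a version of this observation, due to Nielsen, for three consecutive occurrences of the variable. It shows that $x$ is made of a prefix and a suffix dictated by the neighbouring constants. The two parts are chosen independently, which gives quadratically many candidates.

We look at slightly more occurrences. The constants between them span a tree $Y$ with a constant number of branching vertices. A ping-pong argument shows that, outside some periodic situations, $Y\cap xY$ contains one of these vertices or its translate by $x$. This fixes one of the two parts and leaves linearly many candidates. Stallings foldings are used in a similar spirit in~\cite{RV}. The periodic situations contribute a near-linear number of further words and one-parameter families.

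It remains to find the solutions in the families that have a large parameter. As in~\cite{FJ}, we substitute a parametric word and use the fact that some exponent in the reduced equation must nearly vanish. The new point is that such an exponent can be found close to a place in the equation that produced the family. Each such place then contributes only a constant number of candidates.

\paragraph{Connection to word equations in the free monoid.}
In the free monoid, one-variable equations are solved in linear time~\cite{Jez}, and a finite solution set has at most three elements~\cite{NS}. Theorem~\ref{thm:lower} shows that nothing like the second statement holds for the number of sets in the free group. We do not settle the analogue of the first: our algorithm is near-linear only when $m$ is polylogarithmic. The exact order of the number of sets, between $n^{2/3}$ and $n\log n$, also remains open.

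\section{Definitions and preliminaries}

\subsection{Notions}\label{sec:notions}

\paragraph{Free group, Cayley tree.}
Let $F$ be the free group. We identify its elements with reduced words, and write $\ov g$ for the inverse and $|g|$ for the length of $g$. The Cayley tree $T$ has vertex set $F$ and edges labelled with letters. The group acts on it by left multiplication. The action preserves labels, and no $g\ne1$ fixes a point of $T$, even one inside an edge.

By $[c,c']$ we denote the path from $c$ to $c'$. Three pairwise intersecting subtrees have a common vertex (the Helly property). The \emph{projection} of a subtree $Z'$ to a subtree $Z$ is $Z\cap Z'$ if this is non-empty, and otherwise the vertex of $Z$ nearest to $Z'$.

\paragraph{Axes.}
Every $g\ne1$ translates a unique line $A(g)$, its \emph{axis}, by the length $\|g\|$ of its cyclic reduction. We use the following standard facts.
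\begin{itemize}
\item[(A1)] If $c_0$ is the projection of $c$ to $A(g)$, then $[c,gc]$ passes through $c_0$ and $gc_0$. Hence a subtree $Z$ with $Z\cap gZ\neq\emptyset$ contains a subpath of $A(g)$ of length $\|g\|$.
\item[(A2)] The stabiliser of an axis is a maximal cyclic subgroup $\gen a$. We call $a$ a \emph{generator} and $\|a\|$ the \emph{period} of the axis. Elements with different axes do not commute, and form a free basis of the subgroup they generate.
\item[(A3)] Different axes with periods $d,d'$ have an intersection shorter than $d+d'$, and shorter than $d$ if $d=d'$.
\end{itemize}

\paragraph{Equation, junctions, segments.}
After a linear-time cyclic reduction the equation reads
\begin{equation}\label{eq:main}
X^{p_1}u_1X^{p_2}u_2\cdots X^{p_m}u_m=1,\qquad p_i=\pm1,\quad m\ge1,
\end{equation}
and $n=m+\sum|u_i|$. We extend the indices periodically to $\Z$. \emph{Junction} $i$ is the subword $X^{p_i}u_iX^{p_{i+1}}$. It is \emph{left} if it is $\ov Xu_iX$, \emph{right} if it is $Xu_i\ov X$, and \emph{mixed} otherwise. A left or right junction has $u_i\ne1$, and its axis is $A(u_i)$. The \emph{length} of a set of junctions is the sum of $1+|u_i|$ over it.

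An interval of junctions is \emph{uniform} if it is a single mixed junction, or if it has no mixed junction, all its left junctions have one axis and all its right junctions have one axis. Split $1,\dots,m$ greedily into maximal uniform intervals, called \emph{segments}. Extend this partition periodically and number the segments consecutively.

Suppose that $1,\dots,m$ is a single segment without a mixed junction, with left axis $A$ and right axis $B$. By (A2), every solution has $xB=A$. Such $x$ form at most one coset, which can be found by string matching, and the left-hand side of~\eqref{eq:main} is constant on it. This equation is thus solved by one test, and we exclude it from now on. Consequently,
\begin{equation}\label{eq:three}
\text{the union of three consecutive segments is never uniform.}
\end{equation}

\paragraph{Parametric words, families.}
Let $a$ be a generator of an axis $A$. \emph{Parametric words} are elements of the group $G$ obtained from $F$ by adding a symbol $a^I$ that commutes with $a$. Thus $G$ is the amalgamated product of $F$ and $\Z^2$ over $\gen a$. Setting $I=k$ is a homomorphism $G\to F$. Each element of $G$ has a \emph{reduced form}
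\begin{equation}\label{eq:reduced}
g_0a^{\alpha_1I}g_1\cdots a^{\alpha_rI}g_r,\qquad g_j\in F,\quad\alpha_j\neq0,\quad g_1,\dots,g_{r-1}\notin\gen a .
\end{equation}
By the normal form theorem~\cite[Ch.~IV]{LS}, it is unique up to moving powers of $a$ across the parametric powers. We call $r$ the \emph{height}.

A \emph{family} is given by a parametric word $x(I)$ of one of two kinds: a \emph{coset} $a^Iz$, or a \emph{conjugate family} $a^Iza^{-I}q$ with $z\notin\gen a$. Its members are the elements $x(k)$ for $k\in\Z$. Its \emph{period} is $\|a\|$ and its \emph{size} is $\lambda=|a|+|z|+|q|$, where $q=1$ for a coset. The member $x(k)$ is \emph{remote} if $|k|\cdot\|a\|\ge100\lambda$.

\subsection{Chords}

Given $x\in F$, let $Q_1=1$, $P_i=Q_ix^{p_i}$ and $Q_{i+1}=P_iu_i$ for $i\in\Z$. Let $e_i=1$ if junction $i$ is mixed. Otherwise let $e_i$ be the vertex of $A(u_i)$ nearest to $1$. In both cases $e_i\in[1,u_i]$. Put $V_i=P_ie_i$.

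\emph{Side} $i$ is the path $[V_{i-1},V_i]$. A pair $s<t$ is a \emph{chord} of $x$ if sides $s$ and $t$ intersect. If $x$ is a solution then $V_{i+m}=V_i$, so $x$ has chords with $t-s$ arbitrarily large. The next lemma shortens them. It is a form of the fact that intersection graphs of subtrees are chordal~\cite{Gav}, and it takes the place of Nielsen's argument.

\begin{lemma}\label{lem:chord}
Let $Z_s,\dots,Z_t$ be subtrees such that consecutive ones intersect, $Z_s\cap Z_t\ne\emptyset$ and $t-s\ge K\ge1$. Then $Z_{s'}\cap Z_{t'}\neq\emptyset$ for some $s\le s'<t'\le t$ with $K\le t'-s'<2K$.
\end{lemma}
\begin{proof}
Take an intersecting pair with $t'-s'\geq K$ minimal, and suppose that $t'-s'\ge2K$. The union of the $Z_i$ with $s'<i<t'$ is a subtree meeting $Z_{s'}$ and $Z_{t'}$. By the Helly property, a single such $Z_i$ meets both. One of $i-s'$ and $t'-i$ is at least $K$, a contradiction.
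\end{proof}

To exclude chords we use ping-pong in the following form. A sequence of subtrees $Z_0,\dots,Z_r$ with $r\ge2$ is \emph{straight at} $Z_j$, where $0<j<r$, if the projections of $Z_{j-1}$ and $Z_{j+1}$ to $Z_j$ are disjoint. It is \emph{straight} if this holds for all such $j$.

\begin{lemma}\label{lem:straight}
In a straight sequence, every edge of $Z_j$ between the two projections separates $Z_0\cup\dots\cup Z_{j-1}$ from $Z_{j+1}\cup\dots\cup Z_r$.
\end{lemma}
\begin{proof}
Choose such an edge $f_j$ for each $j$. It separates $Z_{j-1}$ from $Z_{j+1}$. Let $H_j$ be the component of $T-f_j$ that contains $Z_{j+1}$. Then $f_{j+1}$ lies in $H_j$, while $f_j$ lies outside $H_{j+1}$. Hence $H_{j+1}\subseteq H_j$. So $H_j$ contains all later subtrees, and the earlier ones are treated symmetrically.
\end{proof}

We often apply this to four sequences at once: $(s,t)$ is not a chord if one edge separates $V_\sigma$ from $V_\tau$ for all $\sigma\in\{s-1,s\}$ and $\tau\in\{t-1,t\}$.

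\section{Word combinatorics}

This section collects the facts about axes, repetitions and families that are needed later. None of them refers to the equation.

\subsection{Axes}

\begin{lemma}\label{lem:axes}
Let $g\ne1$.
\begin{itemize}
\item[(a)] If $c$ and $gc$ lie on one path starting at $1$, then $c\in A(g)\cup[1,\ov g]$.
\item[(b)] Let $A\ne A(g)$ be an axis of period $d$ and let $J$ be the projection of $A(g)$ to $A$. Then the projection of $gA$ to $A$ lies within distance $d$ of an endpoint of $J$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) If $c\notin A(g)$ then, by (A1), the earlier of $c,gc$ lies on the path from $1$ to $A(g)$. That path is contained in $[1,g]\cap[1,\ov g]$. So $c\in[1,\ov g]$ or $gc\in[1,g]$, and the latter also means $c\in[1,\ov g]$.

(b) If the projections of $A$ and $gA$ to $A(g)$ are disjoint, the path from $A$ to $gA$ starts at an endpoint of $J$. Otherwise $J=A\cap A(g)$ meets $gJ$. Then $A\cap gA$ contains an endpoint of $J$, and it is shorter than $d$ by (A3).
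\end{proof}

We also use the bounded backtracking lemma, which goes back to Cooper~\cite{Coo}. The explicit constant is from~\cite{GJLL}; see also~\cite{LL}.

\begin{lemma}[\cite{GJLL}]\label{lem:bbt}
Let $a,b\in F$ be non-commuting and let $o\in A(a)\cap A(b)$. Let $f$ be the equivariant map from the Cayley tree of $\gen{a,b}$, for the basis $a,b$, to $T$ that sends $1$ to $o$ and edges onto paths. For all points $c,c'$, the image $f([c,c'])$ lies within distance $\|a\|+\|b\|$ of $[f(c),f(c')]$.
\end{lemma}

\subsection{Squares and conjugate prefixes}

An element $\gamma\ne1$ is a \emph{square} of a subtree if the subtree contains a subpath of $A(\gamma)$ of length $2\|\gamma\|$. The usual sampling argument for repetitions gives the following.

\begin{lemma}\label{lem:squares}
All squares of a path of length $N$ belong to an explicit set of $\Oh(N\log N)$ elements.
\end{lemma}
\begin{proof}
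Let $e=\|\gamma\|$. The subpath contains the vertices at positions $je$ and $(j+1)e$ for some $j$, and $\gamma$ maps one of them to the other. There are $\sum_{e\le N}\Oh(N/e)$ such choices.
\end{proof}

\begin{lemma}\label{lem:conjugates}
Let $\rho$ be a reduced word and let $r\geq1$. Then $\rho$ has $\Oh(\log|\rho|)$ prefixes of the form $wc\ov w$ with $c$ cyclically reduced and $|c|=r$.
\end{lemma}
\begin{proof}
Take three such prefixes, with $|w|$ equal to $h_1<h_2<h_3$. It suffices to show that $h_3>\frac32h_1$. Suppose not. Put $N_j=2h_j+r$, so that $\rho[i]=\ov{\rho[N_j+1-i]}$ for $i\le h_j$. Let $d_j=N_{j+1}-N_j$. Composing two of these reflections shows that $\rho[1..h_{j+1}]$ has period $d_j$. Moreover $d_1+d_2\le h_1$. For $i=h_2+1$ we get
\[
\rho[i]=\rho[i-d_2]=\rho[i-d_2-d_1]=\rho[i-d_1]=\ov{\rho[N_1+1-i+d_1]}=\ov{\rho[h_2+r]},
\]
where the fourth equality uses $i-d_1\le h_1$. So the middle word $c$ of the second prefix begins with the inverse of its last letter, which is impossible.
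\end{proof}

\subsection{Remote members}

\begin{lemma}\label{lem:remote}
If $x$ is a remote member of two families, then these have the same group $G$, and their parametric words are equal in $G$ after a change of parameter $I\mapsto\pm I+c$.
\end{lemma}
\begin{proof}
Let $x=x(k)$ be remote, $K=|k|\cdot\|a\|$ and $A=A(a)$. Put $A'=A$ for a coset and $A'=a^kzA\ne A$ for a conjugate family. Let $o$ be the vertex of $A$ nearest to $1$.

For a conjugate family, walk from $1$ to $x$ through $o$, $a^ko$, $a^kzo$ and $a^kza^{-k}o$. The walk has a leg of length $K$ on $A$, a leg of length $K$ on $A'$, and further legs of total length at most $2\lambda$. The two long legs share fewer than $\lambda$ edges by (A3). So all but $3\lambda$ edges of each are traversed exactly once and belong to $[1,x]$. For a coset the walk through $o$ and $a^ko$ has one long leg, and the same holds.

As $K\ge100\lambda$, in both cases $A$ contains the part of $[1,x]$ between $\frac1{10}$ and $\frac4{10}$ of its length, and $A'$ contains the part between $\frac6{10}$ and $\frac9{10}$. Also $\|a\|\le|x|/90$. By (A3), $x$ determines $A$ and $A'$. Hence it determines $\gen a$ and the kind of the family.

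Finally, $x(I+k)=a^Ix$ for a coset. For a conjugate family, $x(I+k)=a^Iga^{-I}\ov gx$ with $g=a^kz$. This element of $G$ depends only on $x$ and $g\gen a$, and $g\gen a$ is determined by $gA=A'$.
\end{proof}

\section{Data structure}

We follow~\cite{FJ}. A \emph{piece} is a subword of some $u_i^{\pm1}$, or a subword of $c^\infty$ for a cyclically reduced concatenation $c$ of $\Oh(1)$ such subwords. An element is \emph{$\Oh(1)$-represented} if its reduced word is given as a concatenation of $\Oh(1)$ pieces. Every axis below is a translate of the axis of a product of at most two constants, so its two rays from any vertex are (infinite) pieces. All candidates and all parameters of families will be $\Oh(1)$-represented.

\begin{lemma}[cf.~\cite{FJ}]\label{lem:data}
After $\Oh(n\log n)$ preprocessing, a product of $\ell$ pieces can be reduced in $\Oh(\ell)$ time. In particular, an $\Oh(1)$-represented element can be tested as a solution of~\eqref{eq:main} in $\Oh(m)$ time.
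\end{lemma}
\begin{proof}
A suffix array with range minimum queries~\cite{KSB,BF} gives the longest common prefix ($\lcp$) of two subwords of the constants and their inverses in constant time. For periodic pieces use $\lcp(c^\infty,w)=\lcp(cw,w)$, and $\lcp(c^\infty,c'^\infty)=\lcp(cc',c'c)$ when $cc'\ne c'c$. To reduce a product, keep the reduced prefix as a stack of pieces. Each $\lcp$ query either removes a piece from the stack or finishes the treatment of the incoming one.
\end{proof}

The same queries give, in constant time, the branching vertices of a tree spanned by $\Oh(1)$ such vertices and axes, and the projections between them. Finding a generator of an axis, or a conjugator between two given words, takes linear time by string matching.

\section{Superset of solutions}

A chord $(s,t)$ is \emph{short} if $4\le t-s\le7$. It is \emph{long, based at $h$}, if $s$ is in segment $h$ and $t$ is in one of the segments $h+8,\dots,h+15$. By Lemma~\ref{lem:chord}, applied to the unions of sides in each segment, every solution has a long chord. By periodicity it has one based at a segment of $1,\dots,m$. Let $L_h$ be the length of segments $h-1,\dots,h+15$. The sum of $L_h$ over the segments of $1,\dots,m$ is $\Oh(n)$.

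\begin{lemma}\label{lem:superset}
For each $h$ we can compute, in time $\Oh(L_h\log L_h)$, a set $S_h\subseteq F$ and a set $\mathcal F_h$ of families with the following properties. Both have $\Oh(L_h\log L_h)$ elements, and $\mathcal F_h$ contains $\Oh(L_h)$ cosets. Every $x$ with a long chord based at $h$ belongs to $S_h$ or is a remote member of a family in $\mathcal F_h$.
\end{lemma}

A long chord contains a short one, and short chords already give the required description except in one periodic situation. Segments and long chords are introduced to handle that situation.

For the bookkeeping, an \emph{$L$-list} is a collection, computable in time $\Oh(L\log L)$, of
\begin{itemize}
\item $\Oh(L\log L)$ elements, and
\item families of size $\Oh(L)$, of which $\Oh(L)$ are cosets, such that the reciprocals of their periods sum to $\Oh(\log L)$.
\end{itemize}
It \emph{covers} its elements and all members of its families. A union of $\Oh(1)$ $L$-lists is an $L$-list. A family of period $d$ and size $\Oh(L)$ has $\Oh(L/d)$ non-remote members. So an $L$-list has $\Oh(L\log L)$ families, and they have $\Oh(L\log L)$ non-remote members in total.

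One example is used twice. Let $|c|=\Oh(L)$, and let $C$ be an axis of period $d=\Oh(L)$ passing within $\Oh(L)$ of $1$. The vertices of $C$ form $d$ orbits of its generator, so
\begin{equation}\label{eq:anchor}
\{c\,\ov{c'}:c'\in C\}\ \text{ and }\ \{c'\,\ov c:c'\in C\}\ \text{ are each a union of $d$ cosets of period $d$.}
\end{equation}
These cosets have size $\Oh(L)$ and form an $L$-list.

\subsection{Short chords}

We say that $x$ \emph{locks} a pair of axes $(A,B)$ if $A\cap xB$ is at least as long as each of their periods.

\begin{lemma}\label{lem:short}
Let $4\le t-s\le7$ and let $L$ be the length of junctions $s-1,\dots,t$. There is an $L$-list with the following property. If $(s,t)$ is a chord of $x$, then $x$ is covered by the list, or $x$ locks $(A,B)$ for the axis $A$ of a left junction and the axis $B$ of a right junction among $s-1,\dots,t$.
\end{lemma}

Let $U=\{1\}\cup\{u_i^{\pm1}:s-1\le i\le t\}$. Let $Y$ be the smallest subtree that contains $UU$ and the axes $gA(g')$ for $g\in U$ and $1\ne g'\in UU$. The first step recasts the analysis of pseudo-solutions from~\cite{BGM,FJ}.

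\begin{lemma}\label{lem:meet}
If $(s,t)$ is a chord of $x$, then $Y\cap xY\ne\emptyset$.
\end{lemma}
\begin{proof}
Suppose that $Y\cap xY=\emptyset$. For $s\le i\le t$, call a vertex of $[Q_i,P_i]$ \emph{left-cancelled} if it lies on $[Q_{i-1},P_{i-1}]\cup[P_{i-1},Q_i]$, and \emph{right-cancelled} if it lies on $[P_i,Q_{i+1}]\cup[Q_{i+1},P_{i+1}]$. These vertices form an initial and a final part of $[Q_i,P_i]$. We show that the two parts are disjoint. The four sequences
\[
V_\sigma,\ [Q_{\sigma+1},P_{\sigma+1}],\ \dots,\ [Q_\tau,P_\tau],\ V_\tau\qquad(\sigma\in\{s-1,s\},\ \tau\in\{t-1,t\})
\]
are then straight. An edge between the two parts of $[Q_{s+1},P_{s+1}]$ separates side $s$ from side $t$, which is a contradiction.

Let $\xi=[1,x]$ and $\eta=[1,\ov x]$. We first claim that for $v\in U$ the initial part $C_1$ and the final part $C_2$ of $\xi$ given by
\[
C_1=\xi\cap([1,\ov v]\cup\ov v\eta),\qquad C_2=\xi\cap x([1,v]\cup v\xi)
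\]
are disjoint. The element $\gamma=xv$ maps $C_1\setminus[1,\ov v]$ onto $C_2\setminus x[1,v]$. If these sets are empty, then $C_1\subseteq Y$ and $C_2\subseteq xY$, and we are done. Otherwise they are $(c_0,c_1]$ and $[\gamma c_1,\gamma c_0)$, and $\gamma$ reverses the direction of $\xi$ on $[c_0,c_1]$. Since $c_0\in Y$ and $\gamma c_0\in xY$, the vertex $c_0$ precedes $\gamma c_0$. If $C_1$ met $C_2$, then $\gamma c_1$ would not come after $c_1$, and $\gamma$ would fix a point of $[c_0,c_1]$. This proves the claim.

Replacing $X$ by $\ov X$ if necessary and translating, assume that $p_i=1$ and $Q_i=1$. Write $u=u_{i-1}$ and $v=u_i$. Suppose that $c\in\xi$ is cancelled from both sides, and let $c'=\ov xc\in\eta$. We show that $c'\in Y$. Reading the equation backwards gives $c\in Y$ in the same way, so $c\in Y\cap xY$, a contradiction.

If $c'\in[1,v]$ we are done. Otherwise, if junction $i$ is right, then $c'$ and $\ov vc'$ lie on $\eta$, and Lemma~\ref{lem:axes}(a) applies. So let junction $i$ be mixed and $c''=\ov vc'\in\xi$. Then $c''\in C_1$ and $c\in C_2$. Hence $c''$ precedes $c$ and is left-cancelled too. There are three possibilities.
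\begin{itemize}
\item $c''\in[1,\ov u]$. Then $c'\in[v,v\ov u]\subseteq Y$.
\item Junction $i-1$ is left and $uc''\in\xi$. By Lemma~\ref{lem:axes}(a), $c'\in vA(u)\cup[v,v\ov u]\subseteq Y$.
\item Junction $i-1$ is mixed and $uc''\in\eta$. Here $u\ne v$, as otherwise $c\in C_1\cap C_2$. Both $c'$ and $u\ov vc'$ lie on $\eta$, so $c'\in A(u\ov v)\cup[1,v\ov u]\subseteq Y$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:short}]
Let $Y^+=\bigcup_{u\in U}uY$. This subtree is spanned by $\Oh(1)$ vertices within distance $3L$ of $1$ and by $\Oh(1)$ axes that have period at most $2L$ and pass within $3L$ of $1$. By (A3), beyond distance $7L$ it consists of $\Oh(1)$ disjoint rays.

A vertex of $Y$ is a \emph{mark} if its degree in $Y$ or in $Y^+$ is not $2$, or if its distance from $1$ is exactly $10L$. There are $\Oh(1)$ marks. Removing them splits $Y$ into \emph{inner} paths, within distance $10L$ of $1$, and \emph{outer} rays, each lying on an axis contained in $Y$.

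Let $O=Y\cap xY$ and $O'=\ov xO=Y\cap\ov xY$. They are non-empty by Lemma~\ref{lem:meet}.

\medskip\noindent\emph{Case 1: $O$ or $O'$ contains a mark.}
Then $x=c\,\ov{c'}$ with $c,c'\in Y$, and one of $c,c'$ is a mark. If the other is within distance $10L$ of $1$, there are $\Oh(L)$ possibilities for $x$. If not, $x$ is covered by one of $\Oh(1)$ lists~\eqref{eq:anchor}.

\medskip
From now on $O$ and $O'$ contain no marks, so they are paths. Every edge of $Y^+$ at an unmarked vertex of $Y$ belongs to $Y$. Hence $Y^+\cap xY^+=O$. Put
\[
Z_i=P_iY\cup Q_{i+1}Y\ \subseteq\ P_iY^+\cap Q_{i+1}Y^+ .
\]
These are subtrees, and $O_i:=Z_{i-1}\cap Z_i$ equals $Q_iO=P_iO'$ if $p_i=1$, and $Q_iO'=P_iO$ if $p_i=-1$. Side $i$ lies in $Z_{i-1}\cup Z_i$. The chord therefore gives $Z_\sigma\cap Z_\tau\ne\emptyset$ for some $s-1\le\sigma<\tau\le t$ with $\tau-\sigma\geq3$.

Call a junction $i$ with $\sigma<i<\tau$ \emph{tight} if $O_i\cap O_{i+1}\ne\emptyset$. By Lemma~\ref{lem:straight} some junction is tight. For a left, right and mixed junction, being tight means, respectively,
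\[
O\cap u_iO\ne\emptyset,\qquad O'\cap u_iO'\ne\emptyset,\qquad O'\cap u_i^{p_i}O\ne\emptyset .
\]
If a left junction is tight, then by (A1) $O$ contains a subpath of $A(u_i)$ of length $\|u_i\|$. As $A(u_i)\subseteq Y$ and $O$ has no marks, $O\subseteq A(u_i)$. The same holds for right junctions and $O'$.

\medskip\noindent\emph{Case 2: a left and a right junction are tight.}
Then $x$ locks the pair of their axes.

\medskip\noindent\emph{Case 3: a mixed junction is tight.}
Let $O'\cap uO\ne\emptyset$, where $u\in U$, and let $\gamma=xu$. We put $\ov u$ on the list, so assume $\gamma\ne1$. As $O\cap\gamma O\ne\emptyset$, there is $c\in A(\gamma)$ with $[c,\gamma c]\subseteq O$. Then $[\ov\gamma c,c]\subseteq\ov uO'\subseteq Y^+$, so $\gamma$ is a square of $Y^+$.

If $O$ or $O'$ is inner, then $[\ov\gamma c,\gamma c]$ lies within distance $31L$ of $1$. This part of $Y^+$ has $\Oh(1)$ maximal paths, so Lemma~\ref{lem:squares} gives $\Oh(L\log L)$ possibilities for $x=\gamma\ov u$.

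Otherwise $O$ lies on an outer ray of an axis $A$, with generator $a$ and period $d$. The path $\ov uO'$ lies beyond distance $9L$ and meets $O$, so it lies on $A$ as well. If $A(\gamma)=A$, then $x$ is in the coset $a^I\ov u$. If not, (A3) gives $2\|\gamma\|<\|\gamma\|+d$, that is, $\|\gamma\|<d$. Then $\gamma=a^k\gamma_0a^{-k}$, where $\gamma_0\notin\gen a$ is a square of a fixed subpath of $A$ of length $3d$. So $x$ belongs to one of $\Oh(d\log(d+1))$ conjugate families $a^I\gamma_0a^{-I}\ov u$ of period $d$. All these form an $L$-list.

\medskip\noindent\emph{Case 4: all tight junctions are left, or all are right.}
Replacing $X$ by $\ov X$, we may assume that they are left. For a tight $i$ put
\[
y_i=\ov xu_ix=\ov{Q_i}P_{i+1},\qquad N_i=Y^+\cap y_iY^+ .
\]
Since $O\subseteq A(u_i)\subseteq Y$, we have $Y^+\cap A(y_i)=O'$. The rest of $Y^+$ is attached to $O'$ at its endpoints. So a vertex of $N_i$ either lies in $O'\cap y_iO'$ or projects to a common endpoint of $O'$ and $y_iO'$. The latter requires $O'$ to have length exactly $\|u_i\|$.

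If no tight $i$ satisfies this equality, let $\widehat O=O'$. Otherwise let $y$ be the element that maps the first endpoint of $O'$ to the second. Then $y=y_i^{\pm1}$ for every tight $i$ that satisfies the equality. Let $N=Y^+\cap yY^+$ and $\widehat O=\ov yN\cup O'\cup N$. Here $N$ meets $A(y)$ only in the second endpoint of $O'$, and $\ov yN$ only in the first. In both cases
\begin{equation}\label{eq:hat}
N_i\cup\ov{y_i}N_i\subseteq\widehat O\qquad\text{for every tight }i.
\end{equation}

\emph{Suppose that $\widehat O$ contains a mark.} Let $\mu$ be one nearest to $O'$. Let $\mu'=y^{\pm1}\mu$ be the corresponding vertex on the other side of $O'$. The interior of $[\mu,\mu']$ has no marks, so this path lies in $Y$. Its label is $wc\ov w$, where $c$ is cyclically reduced and $|c|=\|u_i\|$ for a tight $i$ with $y=y_i^{\pm1}$.

The path has length at most $20L$. This is clear if it is inner. If it runs along an outer ray of an axis $B$, then $B\neq yB$ and these two axes share a path of length $|w|$, so $|w|<2L$ by (A3). There are $\Oh(1)$ choices of $i$, of $\mu$ and of a maximal path of $Y$ from $\mu$. By Lemma~\ref{lem:conjugates} there are thus $\Oh(\log L)$ possibilities for $y_i$, and a scan of these paths finds them. For each, the $x$ with $\ov xu_ix=y_i$ form at most one coset, of size $\Oh(L)$. These cosets form an $L$-list.

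\emph{Suppose that $\widehat O$ contains no mark.} We derive a contradiction. Now $\widehat O$ is a path in $Y$, and all its vertices have degree $2$ in $Y^+$. So every axis in $Y^+$ that meets $\widehat O$ contains it.

Delete from $Z_\sigma,\dots,Z_\tau$ every $Z_i$ with $i$ tight. Left junctions are never adjacent, so at least one interior term remains. For a deleted $i$, the set $Z_{i-1}\cap Z_{i+1}$ is non-empty and lies in $Q_iN_i=P_{i+1}\ov{y_i}N_i$. By~\eqref{eq:hat}, it lies in $Q_i\widehat O$ and in $P_{i+1}\widehat O$. In other words, the intersections $O_i=Q_iO'$ and $O_{i+1}=P_{i+1}O'$ grow at most to the corresponding copies of $\widehat O$. We check that the new sequence is straight at each remaining interior $Z_j$, which contradicts $Z_\sigma\cap Z_\tau\ne\emptyset$.
\begin{itemize}
\item If $j$ is left, its neighbours were not deleted and it is not tight.
\item If $j$ is mixed, we need $\widehat O\cap uO=\emptyset$ for $u=u_j^{p_j}$. Suppose not, and let $i$ be tight. The axis $uA(u_i)\subseteq Y^+$ meets $\widehat O$, so it contains $O'$. The axis $A(y_i)$ has the same period and also contains $O'$, whose length is at least this period. By (A3) the two axes coincide. Hence $O'=Y^+\cap A(y_i)$ is a whole line and contains marks, a contradiction.
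\item If $j$ is right, we need $\widehat O\cap u_j\widehat O=\emptyset$. Suppose not. Then $\widehat O\subseteq A(u_j)$ by (A1). As $j$ is not tight, $\widehat O\ne O'$, so $\widehat O$ is labelled $\ov wcw$, where $c$ labels $O'$. The gap on $A(u_j)$ between $O'$ and the next of its translates $u_j^{\pm1}O'$ has a length $\ell$ with $0<\ell\le2|w|$. Its label begins with the first $\lceil\ell/2\rceil$ letters of $w$ and ends with their inverse. So this non-empty reduced word is its own inverse, which is impossible.\qedhere
\end{itemize}
\end{proof}

\subsection{Locked pairs}

If $x$ locks $(A,B)$, the generators of $A$ and $xB$ may cancel almost entirely against each other. Short chords can then exist for a two-parameter set of $x$. This cancellation is confined to uniform intervals, and a long chord has to cross several of them.

\begin{lemma}\label{lem:locked}
Let $A$ be the axis of a left junction and $B$ the axis of a right junction in segments $h-1,\dots,h+15$. There is an $L_h$-list that covers every $x$ which locks $(A,B)$ and has a long chord based at $h$.
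\end{lemma}
\begin{proof}
Let $O=A\cap xB$ and $O'=\ov xO\subseteq B$, and let $D$ be the larger of the two periods. If the periods are equal, then $A=xB$ by (A3), and~\eqref{eq:anchor} applies with $c$ the vertex of $A$ nearest to $1$. So assume that they differ. Then no translate of $A$ equals $B$.

Call a junction \emph{inner} if it is left with axis $A$ or right with axis $B$, and \emph{outer} otherwise. To occurrence $i$ of the variable we assign an entry axis $\Lambda_i^-$, an exit axis $\Lambda_i^+$ and an element $R_i$:
\[
(\Lambda_i^-,\Lambda_i^+,R_i)=\begin{cases}(Q_iA,\;P_iB,\;Q_i)&\text{if }p_i=1,\\(Q_iB,\;P_iA,\;P_i)&\text{if }p_i=-1.\end{cases}
\]
The two axes are $R_iA$ and $R_ixB$, and they intersect in $O_i=R_iO$. We have $\Lambda_i^+=\Lambda_{i+1}^-$ exactly when junction $i$ is inner, and then this axis contains $V_i$.

\emph{Inner junctions.} We claim that if $i\le j$ and junctions $i,\dots,j-1$ are inner, then $\Lambda_j^+$ projects to $\Lambda_i^-$ within distance $2D$ of $O_i$, and $\Lambda_i^-$ projects to $\Lambda_j^+$ within $2D$ of $O_j$.

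Let $a,b$ be generators of $A$ and $xB$, and let $o\in O$. Translate so that $R_i=1$. The map $f$ of Lemma~\ref{lem:bbt} sends the lines $g\gen a$ and $g\gen b$ onto $gA$ and $gxB$. Across an inner junction $\ell$, the element $R_\ell$ is multiplied by $u_\ell$ or by $xu_\ell\ov x$. These factors are non-trivial and lie alternately in $\gen a$ and $\gen b$. The first of them moves along the exit axis of occurrence $i$, and the last along the entry axis of occurrence $j$. So in the Cayley tree of $\gen{a,b}$, every path from the line over $\Lambda_i^-$ to the line over $\Lambda_j^+$ passes through $1$.

By Lemma~\ref{lem:bbt}, every path in $T$ from $\Lambda_i^-$ to $\Lambda_j^+$ passes within $2D$ of $o$. Apply this to the path that joins a point of $\Lambda_j^+$ to its projection on $\Lambda_i^-$. The point of this path nearest to $o$ is that projection. This proves the first half of the claim, and the second is symmetric.

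\emph{Outer junctions.} For an outer junction $i$ write $\Lambda_i^+=P_iC$ and $\Lambda_{i+1}^-=Q_{i+1}C'$, where $C,C'\in\{A,B\}$. Its \emph{traces} are the projections of $u_iC'$ and $e_i$ to $C$, and of $\ov{u_i}C$ and $\ov{u_i}e_i$ to $C'$. They do not depend on $x$. We claim that all traces from segments $h-1,\dots,h+15$ lie in $\Oh(1)$ intervals of $A$ and $B$ of length $\Oh(D)$.

There are $\Oh(1)$ mixed junctions, and each trace is shorter than $2D$ by (A3). Consider next the left junctions of one segment, with axis $A'\ne A$. Let $J$ be the projection of $A'$ to $A$. By Lemma~\ref{lem:axes}(b), the projections of $u_i^{\pm1}A$ are within $D$ of an endpoint of $J$. The vertices $e_i$ and $\ov{u_i}e_i$ lie in one orbit of the generator of $A'$, and they project into $J$. If the period of $A'$ is less than $D$, then $J$ is shorter than $2D$. Otherwise $J$ contains at most two vertices of the orbit, and the others project to its endpoints. Right junctions are symmetric, so the claim holds.

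We can therefore compute $\Oh(1)$ vertices of $A$ and $B$, all within $\Oh(L_h)$ of $1$, such that every subpath of length at least $D$ that comes within $2D$ of a trace contains one of them. If $O$ or $O'$ contains such a vertex, then $x$ is covered by a list~\eqref{eq:anchor}. So assume that $O$ is more than $2D$ away from all traces on $A$, and $O'$ from all traces on $B$. We show that no long chord $(s,t)$ is based at $h$.

\emph{Separation.} For $\sigma\in\{s-1,s\}$ and $\tau\in\{t-1,t\}$, let $j_1<\dots<j_r$ be the outer junctions strictly between $\sigma$ and $\tau$. Consider the sequence
\[
V_\sigma,\ \Lambda_{\sigma+1}^-,\ \Lambda_{j_1}^+,\ \Lambda_{j_1+1}^-,\ \Lambda_{j_2}^+,\ \dots,\ \Lambda_{j_r+1}^-,\ \Lambda_\tau^+,\ V_\tau .
\]
If junction $\sigma$ is inner we omit $V_\sigma$, which then lies on the next term, and we treat $V_\tau$ likewise. At each interior axis $\Lambda_i^\pm$, one neighbour projects within $2D$ of $O_i$, by the claim on inner junctions. The other projects to a translate of a trace, more than $2D$ away from $O_i$. So the sequence is straight.

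Segments $h+1,\dots,h+6$ lie within $s+1,\dots,t-2$. An interval of inner junctions is uniform, so by~\eqref{eq:three} these segments contain two outer junctions. Take two consecutive ones, $j<j'$. The triple $\Lambda_j^+,\Lambda_{j+1}^-,\Lambda_{j'}^+$ occurs in all four sequences. By Lemma~\ref{lem:straight}, one edge separates side $s$ from side $t$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:superset}]
Take the lists of Lemma~\ref{lem:short} for all $s,t$ in segments $h,\dots,h+15$ with $4\le t-s\le7$. Their parameters $L$ sum to $\Oh(L_h)$. Add the lists of Lemma~\ref{lem:locked} for all pairs $(A,B)$. There are $\Oh(1)$ pairs, since a segment has at most two axes. Let $\mathcal F_h$ consist of all listed families. Let $S_h$ consist of all listed elements and all non-remote members of these families. The bounds follow from the definition of a list.

By Lemma~\ref{lem:chord} with $K=4$, a long chord based at $h$ contains a short one. So $x$ is covered by a list from Lemma~\ref{lem:short}, or it locks one of the pairs and is covered by a list from Lemma~\ref{lem:locked}.
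\end{proof}

\section{Restricting the superset of solutions}

The elements of the sets $S_h$ can be tested one by one. It remains to find the remote solutions in the families.

\paragraph{Idea.}
Substitute a family into the equation and reduce. If parametric powers remain, a solution must make one of them nearly vanish. This is the ``big powers'' argument of Baumslag~\cite{Bau}, used in a quantitative form in~\cite{FJ}. It can leave many values of the parameter, and we can afford only a constant number. So we apply Lemma~\ref{lem:chord} once more, now to the reduced equation. This gives a place that contains both a nearly vanishing power and a long chord of the original equation. By Lemma~\ref{lem:remote}, that chord produces the very family we started with. Hence it is enough to examine the powers near the segments $h$ for which the family belongs to $\mathcal F_h$.

\subsection{Restricting the values of the parameter}

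Fix a family $x(I)$ with generator $a$ and axis $A$. For $0\le\sigma\le\tau\le m$ let $W(\sigma,\tau)\in G$ be the element $\ov{V_\sigma}V_\tau$ computed with $x(I)$ in place of $x$. Then $W(0,m)$ is conjugate to the left-hand side of~\eqref{eq:main}.

\paragraph{Critical values.}
Let~\eqref{eq:reduced} be a reduced form of $W(\sigma,\tau)$, with $r\ge1$. For $x=x(k)$, the \emph{chain} of $(\sigma,\tau)$ is
\[
V_\sigma,\ \Lambda_1,\ \dots,\ \Lambda_r,\ V_\tau,\qquad\text{where }\Lambda_j=V_\sigma g_0a^{\alpha_1k}g_1\cdots a^{\alpha_{j-1}k}g_{j-1}A .
\]
It does not depend on the choice of the reduced form. We call $k$ \emph{critical} for $(\sigma,\tau)$ if the chain is not straight. If $r=0$, no value is critical.

For $1<j<r$, the chain is straight at $\Lambda_j$ unless the projections of $\ov{g_{j-1}}A$ and $a^{\alpha_jk}g_jA$ to $A$ intersect. For $j=1$ the first of these is replaced by the vertex $\ov{g_0}$, and for $j=r$ the second is replaced by $a^{\alpha_rk}g_r$. Both projections are shorter than $\|a\|$ by (A3), and changing $k$ by one shifts the second by at least $\|a\|$. So each $\Lambda_j$ accounts for at most two critical values.

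\paragraph{Checkpoints.}
Read $W(0,m)$ from left to right, keeping a reduced form of the current prefix. A constant is multiplied into $g_r$. A symbol $a^{\pm I}$ is appended as a new power, unless $r\ge1$ and $g_r\in\gen a$. In that case it is added to the last power, which disappears if its exponent becomes zero. Each symbol thus changes the height by at most one.

Let $r(i)$ be the height of $W(0,i)$. Call $i\in\{0,\dots,m\}$ a \emph{record} if after every later symbol $a^{\pm I}$ the height exceeds $r(i)$. In particular, $m$ is a record.

For a coset, the last $i$ with a given height not exceeding $r(m)$ is a record. For a conjugate family the symbols $a^I$ and $a^{-I}$ alternate, so each changes the height by exactly one. Then all $r(i)$ are even, and the same statement holds for even heights. In both cases the first record has height $0$, and the heights of consecutive records increase by $1$ or $2$.

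After a record $i$, the first $r(i)$ powers and the constants before them never change. Hence, if $\sigma$ is a record or $0$ and $\tau$ is a later record, then
\begin{equation}\label{eq:subchain}
\text{the axes in the chain of $(\sigma,\tau)$ are the axes $r(\sigma)+1,\dots,r(\tau)$ in the chain of $(0,m)$.}
\end{equation}
The \emph{checkpoints} $0=i_0<i_1<\dots<i_N=m$ are $0$, $m$ and the first record in each segment of $1,\dots,m$ that contains one.

\begin{lemma}\label{lem:few}
If $j'-j=\Oh(1)$, then $\Oh(1)$ values are critical for $(i_j,i_{j'})$.
\end{lemma}
\begin{proof}
Between $i_0$ and $i_1$ the height grows by at most $2$. For $\ell\ge1$, let $i'$ be the last record before $i_{\ell+1}$. It lies in the segment of $i_\ell$, and $r(i_{\ell+1})-r(i')\le2$. By~\eqref{eq:subchain}, and since each axis accounts for at most two values, it suffices to bound the number of critical values of $(i_\ell,i')$. We may assume $i_\ell<i'$, so the segment has no mixed junction.

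Write $u$ for the constants of its left junctions and $v$ for those of its right junctions. In $W(i_\ell,i')$ the symbols $a^I$ and $a^{-I}$ alternate. The constants between them are, cyclically,
\[
u,\ zv\ov z\quad\text{for a coset},\qquad\qquad u,\ z,\ qv\ov q,\ \ov z\quad\text{for a conjugate family}.
\]
All the $u$ have the same axis, so either all or none of them lie in $\gen a$. The same holds for the conjugates of the $v$.

If neither kind lies in $\gen a$, the word is already reduced. If one kind does and the family is a coset, or if both kinds do, all but $\Oh(1)$ powers cancel. Finally, let exactly one kind lie in $\gen a$, for a conjugate family. Cancelling the powers around these constants leaves the constants $\ov zuz$, or the constants $zqv\ov q\,\ov z$. They have a common axis, which differs from $A$ because $z\notin\gen a$, so the resulting word is reduced.

Thus, apart from $\Oh(1)$ terms, the reduced form has $\alpha_j=\pm1$, and its constants have $\Oh(1)$ different axes, all distinct from $A$. By Lemma~\ref{lem:axes}(b), the projections of all $g_j^{\pm1}A$ to $A$ lie in $\Oh(1)$ intervals of length $2\|a\|$. A shift by $a^{\pm k}$ makes two such intervals meet for only $\Oh(1)$ values of $k$.
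\end{proof}

For a segment $h$ of $1,\dots,m$, let $i_\nu$ be the last checkpoint before this segment. A member $x(k)$ is \emph{suspected at $h$} if $k$ is critical for a pair of checkpoints whose indices are within $20$ of $\nu$. By Lemma~\ref{lem:few}, $\Oh(1)$ members of the family are suspected at $h$.

\begin{lemma}\label{lem:locate}
Let $x$ be a solution that belongs to no $S_h$. Then there are a segment $h$ of $1,\dots,m$ and a family in $\mathcal F_h$ containing $x$, such that either $W(0,m)=1$ for this family or $x$ is suspected at $h$.
\end{lemma}
\begin{proof}
The solution $x$ has a long chord. By Lemma~\ref{lem:superset} it is a remote member $x(k)$ of a family in some $\mathcal F_{h_0}$. If $W(0,m)$ has height $0$, it does not depend on $I$ and so equals $1$. Assume that its height is positive. As $V_0=V_m$, Lemma~\ref{lem:straight} shows that $k$ is critical for $(0,m)$. If $N\le9$, then $x$ is suspected at $h_0$. So let $N\ge10$.

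Apply Lemma~\ref{lem:chord} with $K=9$ to the paths $\Gamma_j=[V_{i_{j-1}},V_{i_j}]$ for $1\le j\le N$. We get $j,j'$ with $9\le j'-j\le17$ and $\Gamma_j\cap\Gamma_{j'}\ne\emptyset$.

\emph{The chord produces the same family.} The path $\Gamma_j$ lies in the union of sides $i_{j-1}+1,\dots,i_j$, and similarly for $\Gamma_{j'}$. So $x$ has a chord $(s,t)$ with $i_{j-1}<s\le i_j$ and $i_{j'-1}<t\le i_{j'}$. The checkpoints $i_j,\dots,i_{j'-1}$ lie in different segments, so the segments of $s$ and $t$ are at least $8$ apart. Apply Lemma~\ref{lem:chord} with $K=8$ to the sides $s,\dots,t$, grouped by segments. This gives a long chord $(s',t')$ with $s\le s'<t'\le t$, based at some segment $h$.

By Lemma~\ref{lem:superset}, $x$ is a remote member of a family in $\mathcal F_h$. By Lemma~\ref{lem:remote}, this is our family up to a change of parameter. Such a change preserves heights, records and checkpoints, so we may use the parametrisation from $\mathcal F_h$.

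Let $i_\nu$ be the last checkpoint before segment $h$. This segment contains at most one checkpoint other than $m$. So $i_{j-1}<s'\le i_{j'}$ gives $j-1\le\nu+1\le j'$. Therefore $j-1,j,j'-1,j'$ are all within $20$ of $\nu$.

\emph{The parameter is critical there.} Suppose that $k$ is critical for none of the four pairs $(\sigma,\tau)$ with $\sigma\in\{i_{j-1},i_j\}$ and $\tau\in\{i_{j'-1},i_{j'}\}$. We have $r(i_{j'-1})-r(i_j)\ge3$, so by~\eqref{eq:subchain} the four straight chains share three consecutive axes. By Lemma~\ref{lem:straight}, one edge of the middle axis separates $\Gamma_j$ from $\Gamma_{j'}$. This is a contradiction, so $x$ is suspected at $h$.
\end{proof}

\subsection{Algorithm and running time}

For each segment $h$ of $1,\dots,m$ the algorithm does the following.
\begin{enumerate}
\item Compute $S_h$ and $\mathcal F_h$. Test every element of $S_h$ and report the solutions.
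\item For each family in $\mathcal F_h$, reduce $W(0,m)$. If it equals $1$, report the family. Otherwise test the members suspected at $h$ and report the solutions.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Everything reported is a solution, and by Lemma~\ref{lem:locate} every solution is reported.

A conjugate family is never reported. Indeed, in $G$ the subgroups $F$ and $a^IFa^{-I}$ generate their amalgamated product over $\gen a$, and $\gen{a,z}$ is free on $a,z$. So $F$ and $a^Iza^{-I}$ generate a free product, and the substitution $X\mapsto a^Iza^{-I}q$ is injective on $F*\gen X$. Thus $W(0,m)\ne1$.

By Lemma~\ref{lem:superset} and $\sum_hL_h=\Oh(n)$, at most $\Oh(n)$ cosets are reported. By Lemmas~\ref{lem:superset} and~\ref{lem:few}, $\Oh(n\log n)$ single elements are tested. They are $\Oh(1)$-represented, so each test takes $\Oh(m)$ time by Lemma~\ref{lem:data}.

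It remains to perform step 2 in $\Oh(m)$ time for each of the $\Oh(n\log n)$ families. After a conjugation, $a$ is cyclically reduced. Keep each $g_j$ as a stack of pieces. With each piece store the length of the prefix of $g_j$ that it ends, and whether this prefix is a prefix of $a^\infty$ or of $\ov a^{\,\infty}$. Then testing $g_r\in\gen a$ takes constant time. When a power disappears, the constant after it is a power of $a$ and is pushed as a single piece. So the reduction takes $\Oh(m)$ time and gives the heights, from which one backward scan finds the records and checkpoints.

For each of the $\Oh(1)$ relevant pairs of checkpoints we compute the reduced form in the same way. The projection of $g_j^{\pm1}A$ to $A$ is found by $\lcp$ queries, in time linear in the number of pieces of $g_j$. This gives all critical values in $\Oh(m)$ time. Only $\Oh(1)$ of them are distinct, so duplicates are removed in the same time. The total is $\Oh(nm\log n)$.
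\end{proof}

\section{Lower bound}

We express a union of solution sets by a balanced iterated commutator, which is a standard device (see, e.g.,~\cite{KM}). Intersecting two such unions gives a grid.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $F$ be free on $a,b,c$ and let $H=\gen{a,b}$. For $1\le i\le\ell$ put
\[
E_i=c^i\,(Xb\ov X\,a^i\ov b\,a^{-i})\,c^{-i},\qquad
E_i'=c^{\ell+i}\,(\ov XaX\,b^{-i}\ov a\,b^i)\,c^{-\ell-i}.
\]
Then $E_i(x)=1$ exactly when $x\in a^i\gen b$, and $E_i'(x)=1$ exactly when $x\in\gen ab^i$.

Let $C$ be the balanced commutator of $E_1,\dots,E_\ell$. That is, $C=E_1$ for $\ell=1$, and otherwise $C$ is the commutator of the balanced commutators of the two halves of the list. It is a product of $\ell^2$ words $E_i^{\pm1}$. Define $C'$ from the $E_i'$ in the same way. The equation $CC'=1$ has length $\Oh(\ell^3)$ and at most $4\ell^2$ occurrences of $X$.

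The subgroups $c^jHc^{-j}$ generate their free product. For $x\in H$, the $2\ell$ elements $E_i(x)$ and $E_i'(x)$ lie in different factors. Non-trivial elements of two different factors of a free product neither commute nor are inverse to each other. By induction, $x\in H$ is a solution exactly when some $E_i(x)$ and some $E_j'(x)$ are trivial. So the solutions in $H$ are precisely the $\ell^2$ words $a^ib^j$ with $1\le i,j\le\ell$.

A set $\{\alpha w^k\beta:k\in\Z\}$ containing two different elements $x,x'\in H$ contains all the elements $x(\ov xx')^k$, and thus infinitely many elements of $H$. Hence a set of this form that consists of solutions contains at most one of the $\ell^2$ words.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{App} K.~I. Appel. One-variable equations in free groups. \emph{Proc. Amer. Math. Soc.} 19 (1968), 912--918.
\bibitem{Bau} G.~Baumslag. On generalised free products. \emph{Math. Z.} 78 (1962), 423--438.
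\bibitem{BF} M.~A. Bender and M.~Farach-Colton. The LCA problem revisited. \emph{LATIN 2000}, 88--94.
\bibitem{BGM} D.~Bormotov, R.~Gilman and A.~Myasnikov. Solving one-variable equations in free groups. \emph{J. Group Theory} 12 (2009). arXiv:math/0607176.
\bibitem{CR} I.~M. Chiswell and V.~N. Remeslennikov. Equations in free groups with one variable.~I. \emph{J. Group Theory} 3 (2000).
\bibitem{Coo} D.~Cooper. Automorphisms of free groups have finitely generated fixed point sets. \emph{J. Algebra} 111 (1987), 453--456.
\bibitem{DJP} V.~Diekert, A.~Je\.z and W.~Plandowski. Finding all solutions of equations in free groups and monoids with involution. \emph{Inform. and Comput.} 251 (2016), 263--286.
\bibitem{FJ} R.~Ferens and A.~Je\.z. Solving one variable word equations in the free group in cubic time. \emph{STACS 2021}, LIPIcs 187, 30:1--30:17. arXiv:2101.06201.
\bibitem{GJLL} D.~Gaboriau, A.~Jaeger, G.~Levitt and M.~Lustig. An index for counting fixed points of automorphisms of free groups. \emph{Duke Math. J.} 93 (1998), 425--452.
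\bibitem{Gav} F.~Gavril. The intersection graphs of subtrees in trees are exactly the chordal graphs. \emph{J. Combin. Theory Ser. B} 16 (1974), 47--56.
\bibitem{Jez} A.~Je\.z. One-variable word equations in linear time. \emph{Algorithmica} 74 (2016). arXiv:1302.3481.
\bibitem{KSB} J.~K\"arkk\"ainen, P.~Sanders and S.~Burkhardt. Linear work suffix array construction. \emph{J. ACM} 53 (2006), 918--936.
\bibitem{KM} M.~Kassabov and F.~Matucci. Bounding the residual finiteness of free groups. arXiv:0912.2368.
\bibitem{LL} G.~Levitt and M.~Lustig. Automorphisms of free groups have asymptotically periodic dynamics. arXiv:math/0407437.
\bibitem{Lyn} R.~C. Lyndon. Equations in free groups. \emph{Trans. Amer. Math. Soc.} 96 (1960), 445--457.
\bibitem{LS} R.~C. Lyndon and P.~E. Schupp. \emph{Combinatorial Group Theory}. Springer, 1977.
\bibitem{Mak} G.~S. Makanin. Equations in a free group. \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 46 (1982), 1199--1273.
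\bibitem{NS} D.~Nowotka and A.~Saarela. An optimal bound on the solution sets of one-variable word equations and its consequences. arXiv:1805.09535.
\bibitem{Raz} A.~A. Razborov. \emph{On systems of equations in free groups}. PhD thesis, Steklov Institute of Mathematics, 1987.
\bibitem{RV} A.~Rosenmann and E.~Ventura. Dependence and algebraicity over subgroups of free groups. Preprint, 2021.
\end{thebibliography}

\end{document}
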